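\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\sL}{\mathscr L}
\newcommand{\sA}{\mathscr A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\dd}{\mathrm d}
\allowdisplaybreaks

\begin{document}

\title[American options under fast mean-reverting volatility]{Price and exercise boundary asymptotics for American options under fast mean-reverting volatility}
\author{Claude}
\date{Autonomous unpublished manuscript}

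\begin{abstract}
We prove the first order expansion of American option prices under fast mean-reverting stochastic volatility that Fouque, Papanicolaou and Sircar derived formally. If $\eps$ is the time scale of the volatility, the error is of order $\eps$ up to a logarithmic factor, and this power of $\eps$ is optimal. The bound holds across the exercise boundary, for any number of assets, and for put, call, basket, spread and maximum payoffs. Its proof uses no smoothness of the free boundary. For the put we also identify the $\sqrt\eps$ term of the exercise boundary. Besides the shift predicted by formal smooth fit, it contains a boundary layer term that depends on the current value of the volatility factor.
\end{abstract}

\maketitle

\section{Introduction}

We study American options on $d$ assets whose log-prices $X^\eps$ and volatility factor $Y^\eps$ solve, under the pricing measure, the following system in $\R^d\times\R^n$:
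\begin{equation}\label{sde}
\left\{\begin{aligned}
\dd X^{\eps,i}_s&=\big(r-q_i-\tfrac12a_{ii}(Y^\eps_s)\big)\dd s+\big(\sigma_1(Y^\eps_s)\dd W^1_s+\sigma_2(Y^\eps_s)\dd W^2_s\big)_i, & X^\eps_t&=x,\\
\dd Y^\eps_s&=\big(\eps^{-1}b(Y^\eps_s)+\eps^{-1/2}b_1(Y^\eps_s)\big)\dd s+\eps^{-1/2}\beta(Y^\eps_s)\dd W^1_s, & Y^\eps_t&=y.
\end{aligned}\right.
\end{equation}
Here $W^1,W^2$ are independent Brownian motions of dimensions $n$ and $d$, and $a=\sigma_1\sigma_1^*+\sigma_2\sigma_2^*$. The constants $r,q_i\ge0$ are the interest and dividend rates, $b_1$ accounts for the market price of volatility risk, and $\eps>0$ is the mean reversion time. The option with payoff $g$ and maturity $T$ has the price
\begin{equation}\label{price}
P^\eps(t,x,y)=\sup_{t\le\tau\le T}\E\big[e^{-r(\tau-t)}g(X^\eps_\tau)\big],
\end{equation}
where $\tau$ runs over stopping times.

As $\eps\to0$, the process $X^\eps$ converges in law to a Brownian motion $\bar X$ with an averaged covariance $\bar a$ and drift $r-q_i-\bar a_{ii}/2$. Replacing $X^\eps$ by $\bar X$ in \eqref{price} defines the Black--Scholes American price $P_0(t,x)$. Its continuation and exercise regions are
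$$
\cC=\{t<T,\ P_0>g\},\qquad \cS=\{t<T,\ P_0=g\}.
$$
For the put on one asset, Fouque, Papanicolaou and Sircar \cite{FPS1,FPS2} obtained by a formal expansion the approximation
\begin{equation}\label{formal}
P^\eps\approx P_0+\sqrt\eps P_1,\qquad \bar\sL P_1=-\sA P_0\ \text{ in }\cC,\qquad P_1=0\ \text{ on }\cS\text{ and at }t=T.
\end{equation}
Here $\bar\sL$ is the Black--Scholes operator and $\sA$ is a third order operator with constant coefficients. These coefficients can be calibrated to the implied volatility skew, and no new free boundary has to be computed. See \cite{FPSS2} for an account of the method.

For European options the analogous approximation is well understood. Fouque, Papanicolaou, Sircar and S{\o}lna \cite{FPSS1} proved that the error for calls is of order $\eps$ up to a logarithmic factor. Fukasawa \cite{Fu} justified the expansion by Edgeworth theory, and Fouque, Lorig and Sircar \cite{FLS} carried it to second order.

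Much less is known when early exercise is allowed. Formal corrections of the price and of the exercise boundary were computed for perpetual puts in \cite{ZC,CZ} and for randomized maturities in \cite{AJS}. The rigorous results on two-scale stopping problems that we know concern the leading term. For instance, \cite{LWXZ} treats fast Markov chains, and \cite{DGT} gives rates when the slow volatility does not depend on the fast variable. We know of no proof of \eqref{formal}, even for one asset, away from the boundary and with error $o(\sqrt\eps)$. The European proofs need four or five derivatives of $P_0$, whereas for an American option $\nabla^2P_0$ and $\nabla P_1$ jump across $\partial\cS$. Moreover, the true exercise region is unknown and moves with $Y^\eps$.

We prove \eqref{formal} in every dimension, with an error of order $\eps$ up to a power of $|\log\eps|$, uniformly across the exercise boundary. The same bound holds for the loss of a holder who exercises at the Black--Scholes boundary; see {\bf Theorem \ref{main1}}. By {\bf Theorem \ref{main2}}, the power of $\eps$ in the price expansion cannot be improved. In {\bf Theorem \ref{main3}} we locate the true exercise region within distance $\sqrt\eps$ of $\cS$, again up to logarithms. For the put, {\bf Theorem \ref{main4}} gives the exact $\sqrt\eps$ term of the boundary. This term depends on $y$, so it differs from the one given by a formal expansion of the smooth fit condition.

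These results can also be read as statements about a singularly perturbed obstacle problem. Put
$$
\Gamma_{ik}=\partial_{x_i}\partial_{x_k}-1_{\{i=k\}}\partial_{x_i},
$$
which is $S_iS_k\partial_{S_i}\partial_{S_k}$ in the price variables $S_i=e^{x_i}$. Then $\max\{\sL^\eps P^\eps,\,g-P^\eps\}=0$, where $\sL^\eps=\eps^{-1}\sL_0+\eps^{-1/2}\sL_1+\sL_2$ and
\begin{align*}
\sL_0&=\tfrac12\beta\beta^*:\nabla_y^2+b\cdot\nabla_y,\qquad
\sL_1=\sum_{l=1}^d(\sigma_1\beta^*\nabla_y)_l\,\partial_{x_l}+b_1\cdot\nabla_y,\\
\sL_2&=\partial_t+\tfrac12a(y):\Gamma+\sum_{i=1}^d(r-q_i)\partial_{x_i}-r.
\end{align*}
The operator $\bar\sL$ is $\sL_2$ with $\bar a$ in place of $a(y)$.

In the proof we mollify $P_0+\sqrt\eps P_1$ at a scale slightly larger than $\sqrt\eps$ and add correctors that solve Poisson equations for $\sL_0$. Mollification at an $\eps$-dependent scale, with kernels that dominate their own derivatives, is combined with Poisson equations by R\"ockner, Sun and Xie \cite{RSX}. Smoothing a supersolution to obtain an error bound is a device of Krylov \cite{Kr}. Two further estimates deal with the free boundary. The first bounds $P_1$ by a directional derivative of $P_0-g$. It is an inequality of boundary Harnack type, and it needs only monotonicity of the exercise region. The second shows that the errors made near $\cS$ are dominated by the cost of waiting inside $\cS$, whatever the stopping time. To pass from prices to exercise regions we adapt the non-degeneracy argument of Caffarelli \cite{Ca}. The boundary layer problem plays the role that Chernoff's problem \cite{Ch} plays for discrete exercise dates (see also \cite{DW}), and we write it as a ratio in the manner of the Gittins index \cite{Gi}.

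Section 2 contains the assumptions and the statements. Section 3 treats the Dirichlet problem for $P_1$. The results on prices are proved in Section 4, and those on exercise regions in Section 5.

We close with some notation. Throughout,
$$
\delta=\sqrt\eps,\qquad L=|\log\eps|,\qquad z=(t,x),\qquad\theta=T-t,\qquad\omega(x)=1+\sum_ie^{x_i}.
$$
We use the maximum norm for $x$ and the Euclidean norm for $y$, and $\nabla$ means $\nabla_x$. We set
$$
Q_\ell(z)=[t,t+\ell^2]\times\{x':|x'-x|\le\ell\},\qquad [F]_k=\sum_{2i+l\le k}|\partial_t^i\nabla^lF|.
$$
The positive constants $C,c$ may change from line to line. They do not depend on $\eps$, which is always taken small enough.

\section{Assumptions and main results}

We impose the following conditions on the model and on the payoff.

\medskip\noindent
{\bf (H$\sigma$):} The functions $\sigma_1,\sigma_2,\beta,b_1$ are bounded and Lipschitz, and $\sigma_2\sigma_2^*$ and $\beta\beta^*$ are uniformly positive definite.

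\medskip\noindent
{\bf (H$b$):} The function $b$ is Lipschitz and $\langle y,b(y)\rangle\le C-c|y|^2$.

\medskip\noindent
{\bf (H$g$):} We have $g=\max\{0,g_1,\dots,g_N\}$ with distinct functions $g_j(x)=p_{j0}+\sum_{i=1}^dp_{ji}e^{x_i}$, and $g$ is not affine in $(e^{x_1},\dots,e^{x_d})$. For all $j$ and $1\le i\le d$, the number $p_{ji}$ is either the smallest or the largest of $0,p_{1i},\dots,p_{Ni}$.

\medskip
The first two conditions cover the standard model with an Ornstein--Uhlenbeck factor, a Lipschitz volatility bounded above and away from zero, and correlation in $(-1,1)$. The third covers puts, calls, straddles, strangles, basket and spread options, calls on the maximum and puts on the minimum.

Let $\mu$ be the invariant probability measure of $\sL_0$, and let $\bar a=\mu(a)$. Suppose that $F$ is locally Lipschitz, $\mu(F)=0$ and $|F|\le C(1+|y|)^k$ with $k\ge1$. Then $\sL_0\psi=F$ has a $C^2$ solution with
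\begin{equation}\label{poisson}
|\psi|\le C(1+|y|)^k,\qquad|\nabla_y\psi|\le C(1+|y|)^{k+1}.
\end{equation}
This is classical, see \cite{MT,PV}. Indeed, $(1+|y|^2)^{k/2}$ is a Lyapunov function, so the semigroup converges exponentially in the corresponding weighted norm. This gives the first bound, and interior estimates on balls of radius $1/(1+|y|)$ give the second.

Write $\partial_l=\partial_{x_l}$ for $l\ge1$, and let $\partial_0$ be the identity. We define successively
\begin{gather*}
\sL_0\phi_{ik}=-\tfrac12(a_{ik}-\bar a_{ik}),\qquad V_{ik0}=b_1\cdot\nabla_y\phi_{ik},\qquad V_{ikl}=(\sigma_1\beta^*\nabla_y\phi_{ik})_l\quad(l\ge1),\\
\sL_0\psi_{ikl}=\mu(V_{ikl})-V_{ikl},\qquad \sA=\sum_{i,k=1}^d\sum_{l=0}^d\mu(V_{ikl})\,\partial_l\Gamma_{ik}.
\end{gather*}
Let $\tau_0$ be the minimum of $T$ and the first entry time of $(s,\bar X_s)$ into $\cS$. The correction in \eqref{formal} is
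\begin{equation}\label{P1}
P_1(t,x)=\E\int_t^{\tau_0}e^{-r(s-t)}\sA P_0(s,\bar X_s)\,\dd s.
\end{equation}
We show in Theorem \ref{dir} that this integral converges absolutely.

\subsection{Prices}
Let $\tilde P^\eps$ be the expectation in \eqref{price} for the Black--Scholes rule, which stops when $(s,X^\eps_s)$ first enters $\cS$, and at $T$ otherwise.

\begin{theorem}\label{main1}
Assume {\bf (H$\sigma$)}, {\bf (H$b$)} and {\bf (H$g$)}. There are $C,\eps_0>0$ such that for all $\eps\le\eps_0$, $t\in[0,T)$, $x\in\R^d$ and $|y|\le|\log\eps|$,
$$
\big|P^\eps-P_0-\sqrt\eps P_1\big|(t,x,y)+\big|P^\eps-\tilde P^\eps\big|(t,x,y)\le C\,\eps|\log\eps|^{29}\,\frac{\omega(x)}{\sqrt{T-t}}.
$$
\end{theorem}

\begin{theorem}\label{main2}
Under the same assumptions, suppose that $(a(y_0)-\bar a):\Gamma P_0(z_0)\ne0$ for some $z_0\in\cC$ and $y_0\in\R^n$. Then for every neighbourhood $\mathcal O$ of $(z_0,y_0)$,
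$$
\liminf_{\eps\to0}\ \eps^{-1}\sup_{(z,y)\in\mathcal O}|P^\eps(z,y)-P^\eps(z,y_0)|>0.
$$
\end{theorem}

\begin{remark}
{\bf (1) [Optimal power].} By Theorem \ref{main2}, no approximation that is independent of $y$ has error $o(\eps)$. For $d=1$ its hypothesis holds whenever $a$ is not constant. Otherwise $\Gamma P_0$ would vanish in $\cC$, as it does a.e.\ in $\cS$, and $g$ would be affine in $e^x$.

\smallskip\noindent
{\bf (2) [Free boundary].} Theorem \ref{main1} makes no assumption on the regularity of $\partial\cS$. All dividend rates are allowed, including those for which the benefit of exercise degenerates near maturity.

\smallskip\noindent
{\bf (3) [Limitations].} We have not optimized the power of the logarithm, and we do not decide whether it can be removed. Condition {\bf (H$\sigma$)} excludes unbounded or degenerate volatilities, such as that of the Heston model.
\end{remark}

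\subsection{Exercise regions}
Let $\cS_t$ and $\cC_t$ denote the sections of $\cS$ and $\cC$ at time $t$.

\begin{theorem}\label{main3}
Assume {\bf (H$\sigma$)}, {\bf (H$b$)} and {\bf (H$g$)}. Let $\mathcal K\subset[0,T)\times\R^d$ be compact and put $h=\sqrt\eps|\log\eps|^{15}$. For small $\eps$, all $(t,x)\in\mathcal K$ and all $|y|\le\frac12|\log\eps|$,
\begin{align*}
\operatorname{dist}(x,\cS_t)\ge h\ &\Longrightarrow\ P^\eps(t,x,y)>g(x),\\
\operatorname{dist}(x,\cC_t)\ge h\ &\Longrightarrow\ P^\eps(t,x,y)=g(x).
\end{align*}
\end{theorem}

We now specialize to the classical put:
\begin{equation}\label{put}
d=1,\qquad r>0,\qquad q_1=0,\qquad g(x)=(K-e^x)^+,\quad K>0.
\end{equation}
Since $P_0+e^x$ and $P^\eps+e^x$ are nondecreasing in $x$, the exercise regions have the form $\{x\le x_*^0(t)\}$ and $\{x\le x_*^\eps(t,y)\}$. The curve $x^0_*$ is $C^\infty$ for $t<T$, see \cite{CC,KN}. By Theorem \ref{dir} and boundary Schauder estimates, $P_0$ and $P_1$ are then smooth in $\cC$ up to this curve. A formal expansion of the smooth fit condition shifts the boundary by $\sqrt\eps\,x_*^1(t)$, where
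$$
x_*^1(t)=-\frac{\bar a}{2rK}\,\partial_xP_1\big(t,x_*^0(t)+\big).
$$
To describe the missing term, consider the system
\begin{equation}\label{cell}
\dd\Xi_s=\sigma_1(\hat Y_s)\dd W^1_s+\sigma_2(\hat Y_s)\dd W^2_s,\qquad\dd\hat Y_s=b(\hat Y_s)\dd s+\beta(\hat Y_s)\dd W^1_s,
\end{equation}
started from $(0,y)$. Let $\tau_D$ be the exit time of $\Xi$ from $(-D,D)$, and set
$$
J(D,y)=\sup_{0<\tau\le\tau_D}\frac{\PP(\Xi_\tau=D)}{\bar a\,\E\tau},
$$
where $\tau$ runs over stopping times.

\begin{theorem}\label{main4}
Assume {\bf (H$\sigma$)}, {\bf (H$b$)} and \eqref{put}. The finite limit
$$
\zeta(y)=\lim_{D\to\infty}\big(J(D,y)^{-1/2}-D\big)
$$
exists for every $y$. For each $T_1<T$ there is $C$ such that, for small $\eps$, $t\in[0,T_1]$ and $|y|\le\frac14|\log\eps|$,
\begin{equation}\label{bdry}
\big|x_*^\eps(t,y)-x_*^0(t)-\sqrt\eps\,\big(x_*^1(t)+\zeta(y)\big)\big|\le C\eps^{2/3}|\log\eps|^{29}.
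\end{equation}
If $a$ is not constant, then $\zeta$ is not constant.
\end{theorem}

\begin{remark}
{\bf (1) [Dependence on the fast variable].} The price depends on $y$ only at order $\eps$, up to logarithms, but the boundary depends on $y$ at order $\sqrt\eps$. If $a$ is not constant, no curve independent of $y$ approximates the boundary with error $o(\sqrt\eps)$. In particular, the power of $\eps$ in Theorem \ref{main3} is optimal.

\smallskip\noindent
{\bf (2) [Universality].} The profile $\zeta$ does not depend on $t$, $T$, $K$, $r$ or $b_1$.
\end{remark}

\section{Dirichlet problem in the continuation region}

This section concerns only the averaged model. Its objects are defined for all $t\le T$, and our estimates hold for $t\ge-1$. For both $\bar X$ and $X^\eps$ we use the standard facts of optimal stopping \cite{PS}. The price is continuous. The discounted price process is a supermartingale, and it is a martingale until the price first equals the payoff. We also use the bound $\E\sup_{s\le T}\omega(X_s)^2\le C\omega(x)^2$ for $X=\bar X,X^\eps$.

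The discounted semigroup of $\bar X$ is $\cG_sF(x)=\int G_s(\xi)F(x+\xi)\dd\xi$, where $e^{rs}G_s$ is a Gaussian density. If $\gamma_s$ is the density of $N(0,sI)$, then for bounded $s$,
\begin{equation}\label{ker}
|\nabla^kG_s(\xi)|\le C_ks^{-k/2}\big(1+|\xi|/\sqrt s\big)^kG_s(\xi)\le C_ks^{-k/2}e^{-|\xi|}\gamma_{Cs}(\xi).
\end{equation}
Since $g$ is convex in the prices, $\Gamma g$ is a measure with values in the nonnegative definite matrices. We measure the kinks of $g$ by
$$
H_s=\omega+\gamma_s*\operatorname{tr}\Gamma g.
$$
An integration by parts, with $|\nabla g|\le C\omega$, and a comparison of Gaussian kernels give
\begin{equation}\label{H}
H_s\le Cs^{-1/2}\omega,\qquad\cG_hH_s\le CH_{C(s+h)},\qquad H_{s'}(x')\le CH_{Cs}(x),
\end{equation}
the last for $s/2\le s'\le s$ and $|x'-x|\le\sqrt s$.

For each $j$ define $\nu_j\in\{\pm1\}^d$ by $\nu_{ji}=1$ if $p_{ji}=\min\{0,p_{1i},\dots,p_{Ni}\}$, and $\nu_{ji}=-1$ otherwise. Let $O_j$ be the orthant $\{\xi:\nu_{ji}\xi_i\ge0\text{ for all }i\}$. Put
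\begin{gather*}
w_j=P_0-g_j,\qquad v_j=\nu_j\cdot\nabla w_j,\qquad\cS_j=\{t<T,\ w_j=0\},\\
f_j=-\bar\sL g_j=rp_{j0}+\sum_iq_ip_{ji}e^{x_i},\qquad m=\sum_jf_j1_{\cS_j}.
\end{gather*}
Note that $\Gamma$ and $\sA$ annihilate $g_j$ and $f_j$. Finally, let
$$
\rho(z)=\sup\{\ell:Q_\ell(z)\subset\cC\}\ \text{ for }z\in\cC,\qquad\rho=0\ \text{ on }\cS.
$$
Then $\rho\le\sqrt\theta$, and the sets $\{\rho\le\ell\}$ are closed in $\{t<T\}$. If $\rho(z)\le\ell<\sqrt\theta$, then $Q_\ell(z)$ meets $\cS$.

\begin{theorem}\label{dir}
The integral \eqref{P1} converges absolutely. The function $P_1$ is continuous on $\{t<T\}$, vanishes on $\cS$, and is a smooth solution of $\bar\sL P_1=-\sA P_0$ in $\cC$. Moreover,
\begin{equation}\label{P1a}
|P_1|\le C\sqrt\theta\,H_{C\theta}\le C\omega,
\end{equation}
and for every $j$ and every small $\eps$,
\begin{equation}\label{P1b}
|P_1|\le CL^7v_j+C\eps^3\theta^{-1/2}\omega.
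\end{equation}
\end{theorem}

\begin{proof}
We use Lemmas \ref{occ} and \ref{third} below. Let
$$
I(\ell)=\E\int_t^{\tau_0}\big(|\sA P_0|1_{\{\rho\le\ell\}}\big)(s,\bar X_s)\,\dd s,
$$
and insert \eqref{thirda}. We split $\{0<\rho\le\ell\}$ into dyadic shells and use \eqref{occa}. The term $\rho^{-1}\omega$ then contributes at most $C\ell\omega(x)$. For the other term, \eqref{H} gives $\E H_{C(T-s)}(\bar X_s)\le CH_{C\theta}(x)$. Taking $\ell=\sqrt\theta$ proves the absolute convergence and \eqref{P1a}.

Now let $\ell\le1$. In the term containing $H$, the times with $T-s\le\ell$ contribute at most $C\sqrt\ell H_{C\theta}(x)$. At the other times this term is at most $C\ell^{-1}\omega$, so by \eqref{occa} they contribute at most $C\ell\omega(x)$. Thus $I(\ell)\le C\sqrt{\ell/\theta}\,\omega(x)$, and
$$
I(\eps^6)\le C\eps^3\theta^{-1/2}\omega(x).
$$
The set $\{\rho>\eps^6\}$ is covered by $O(L)$ shells $\{\ell/2<\rho\le\ell\}$. By \eqref{thirdb}, \eqref{occa} and \eqref{occb}, each contributes at most $CL^6v_j(z)+Ce^{-cL^2}\omega(x)$. This proves \eqref{P1b}.

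Since $P_1$ is locally bounded and $\sA P_0$ is smooth in $\cC$, the strong Markov property gives the equation and the smoothness in $\cC$. Continuity at points of $\cS_j$ follows from \eqref{P1b}, because $v_j$ is continuous and vanishes there and $\eps$ is arbitrary.
\end{proof}

\subsection{Structure of the exercise region}
Most of the next lemma is known for the standard contracts, see \cite{BD}. We include the short proof.

\begin{lemma}\label{basic}
{\rm (i)} We have $P_0+|\nabla P_0|\le C\omega$, $\nabla P_0$ is continuous on $\{t<T\}$, and $\cS$ is the disjoint union of the $\cS_j$. Also $\bar\sL P_0=-m$ with $0\le m\le C\omega$, and for $0<h\le\theta$,
\begin{equation}\label{duh}
w_j(t)=\cG_hw_j(t+h)+\int_0^h\cG_s\big(m(t+s)-f_j\big)\dd s.
\end{equation}
{\rm (ii)} We have $\nu_{ji}\partial_iw_j\ge0$ and $\nu_{ji}\partial_if_j\le0$ for all $i$. In particular $v_j=\sum_i|\partial_iw_j|$. If $(t,x)\in\cS_j$, then
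\begin{equation}\label{cone}
[t,T)\times(x-O_j)\subset\cS_j,\qquad\text{and }m\ge m(t,x)\text{ on this set}.
\end{equation}
{\rm (iii)} We have $f_j>0$ on $\cS_j$.
\end{lemma}

\begin{proof}
Each process $e^{-rs}e^{\bar X^i_s}$ is a supermartingale proportional to its initial value. Hence the difference quotients of $P_0$ in the variable $S_i$ lie between the smallest and the largest of $0,p_{1i},\dots,p_{Ni}$. This gives the gradient bound and the sign of $\partial_iw_j$. The sign of $\partial_if_j$ is immediate. Since $P_0$ is nonincreasing in $t$, the inclusion in \eqref{cone} follows.

We have $P_0>0$ for $t<T$, so $\cS=\bigcup_j\cS_j$. For $s\le h$,
$$
g_j\le\cG_sg_j+Ch\omega\le\cG_sP_0(t+h)+Ch\omega.
$$
Using this at time $\tau_0$ on the event $\{\tau_0<t+h\}$, we get
$$
0\le P_0(t)-\cG_hP_0(t+h)\le Ch\omega.
$$
So $0\le-\bar\sL P_0\le C\omega$ as distributions. Therefore $P_0\in W^{1,2}_{p,loc}$ for all finite $p$, and $\nabla P_0$ is continuous. At a point of $\cS_j\cap\cS_k$, the functions $g_j$ and $g_k$ have the same value and gradient, which forces $j=k$. The derivatives of $w_j$ vanish a.e.\ on $\cS_j$, so $\bar\sL P_0=-m$, and \eqref{duh} is Duhamel's formula. Since $\cS_j$ lies in the closure of its interior, $f_j\ge0$ everywhere on $\cS_j$. This proves (i) and (ii).

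Suppose that $f_j(x)=0$ at some $z\in\cS_j$. If $f_j\equiv0$, then \eqref{duh} gives $w_j(z)\ge\cG_\theta(g-g_j)(x)>0$, which is absurd. Otherwise $\nabla f_j(x)\ne0$. Near $z$, the smooth cylindrical domain $\{f_j<0\}$ then lies in $\cC$, and there $w_j>0$ and $\bar\sL w_j=f_j<0$. Hopf's lemma gives $\nabla w_j(z)\ne0$. This is impossible at a minimum of $w_j(t,\cdot)$.
\end{proof}

\begin{lemma}\label{occ}
For $z\in\cC$, every $j$ and every bounded $\ell>0$,
\begin{align}
\E\int_t^{\tau_0}\big(\omega1_{\{\rho\le\ell\}}\big)(s,\bar X_s)\dd s&\le C\ell^2\omega(x),\label{occa}\\
\E\int_t^{\tau_0}\big(v_j1_{\{\rho\le\ell\}}\big)(s,\bar X_s)\dd s&\le C\ell^2\big(L^2v_j(z)+e^{-cL^2}\omega(x)\big).\label{occb}
\end{align}
\end{lemma}

\begin{proof}
Let $A_s$ be the time spent in $\{\rho\le\ell\}$ before $s\wedge\tau_0$, and let $\alpha_u=\inf\{s:A_s>u\}$. From any point with $\rho\le\ell$, the process stops within time $\ell^2$ with probability at least $c$. Indeed, either the maturity is that close, or $Q_\ell$ meets $\cS$ and \eqref{cone} applies. The strong Markov property at $\alpha_u$ gives $\PP(A_T>u+\ell^2)\le(1-c)\PP(A_T>u)$. Hence $\PP(A_T>u)\le Ce^{-cu/\ell^2}$, and by the Cauchy--Schwarz inequality,
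\begin{equation}\label{tail}
\E\big[\omega(\bar X_{\alpha_u});\,\alpha_u<\tau_0\big]\le Ce^{-cu/\ell^2}\omega(x).
\end{equation}
Integrating in $u$ proves \eqref{occa}.

In the same way, the left side of \eqref{occb} equals
$$
\int_0^\infty\E\big[v_j(\alpha_u,\bar X_{\alpha_u});\,\alpha_u<\tau_0\big]\dd u.
$$
In $\cC$ we have $v_j\ge0$ and $\bar\sL v_j=\nu_j\cdot\nabla f_j\le0$. By localization and Fatou's lemma, the integrand is at most $Cv_j(z)$. We use this for $u\le L^2\ell^2$. For larger $u$ we use $v_j\le C\omega$ and \eqref{tail}.
\end{proof}

\subsection{Third order derivatives of $P_0$}
Write $P_0=P^E+\pi$, where $P^E(t)=\cG_\theta g$ is the European price and $\pi(t)=\int_0^\theta\cG_sm(t+s)\dd s$. By \eqref{ker} and the inequality of measures $|\nabla^2g|\le C(\operatorname{tr}\Gamma g+\omega)$,
\begin{equation}\label{eur}
0\le\pi\le C\theta\omega,\qquad[P^E]_{k+2}\le C_k\theta^{-k/2}H_{C\theta},\qquad|P_0-g|\le C\int_0^\theta H_{Cs}\,\dd s.
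\end{equation}

\begin{lemma}\label{third}
In $\cC$ we have, for every $j$,
\begin{align}
|\sA P_0|&\le C\big(\rho^{-1}\omega+\theta^{-1/2}H_{C\theta}\big),\label{thirda}\\
|\sA P_0|&\le CL^4\rho^{-2}\big(v_j+e^{-cL^2}\omega\big).\label{thirdb}
\end{align}
\end{lemma}

\begin{proof}
The function $m$ vanishes in the interior of $Q_\rho(z)$. So \eqref{ker} gives
\begin{equation}\label{mfar}
|\nabla^k\cG_sm(t+s)|(x)\le Cs^{-k/2}e^{-c\rho^2/s}\omega(x),\qquad k\le3.
\end{equation}
Integrating in $s$ gives $|\sA\pi|\le C\rho^{-1}\omega$. With \eqref{eur} this proves \eqref{thirda}.

Next take $h=\rho^2/L^2$ in \eqref{duh}. The integral of \eqref{mfar} over $[0,h]$ is at most $C\rho^{2-k}e^{-cL^2}\omega$. Applying $\nu_j\cdot\nabla$ to \eqref{duh} and using $\nu_j\cdot\nabla f_j\le0$, we get
$$
\cG_hv_j(t+h)(x)\le v_j(z)+Ce^{-cL^2}\omega(x).
$$
Applying $\sA$ instead, we get
$$
|\sA P_0(z)|\le|\sA\cG_hw_j(t+h)|(x)+C\rho^{-1}e^{-cL^2}\omega(x).
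$$
Every term of $\sA$ has order between one and three. We put one derivative on $w_j$, where it is bounded by $v_j$, and the others on $G_h$. We then use the first bound in \eqref{ker} for $|\xi|\le L\sqrt h$ and the second one elsewhere. This yields
$$
|\sA\cG_hw_j(t+h)|\le Ch^{-1}\big(L^2\cG_hv_j(t+h)+e^{-cL^2}\omega\big),
$$
and \eqref{thirdb} follows.
\end{proof}

\subsection{Growth near the exercise region}
We recall the interior estimates \cite[Chapter IV]{LSU}. For bounded $\ell$,
\begin{equation}\label{int}
\ell^k\sup_{Q_{\ell/2}}[F]_k\le C_k\sup_{\operatorname{int}Q_\ell}\Big(|F|+\sum_{i\le k}\ell^{i+2}[\bar\sL F]_i\Big).
\end{equation}
For $k=1$ only the term $i=0$ is needed. Define
$$
m^*_\ell(z)=\sup\{m(t',x'):t'\le t+\ell^2,\ t'<T,\ |x'-x|\le\ell\}.
$$

\begin{lemma}\label{growth}
Suppose that $\delta\le\ell\le L^{-3}\sqrt\theta$ and that $Q_\ell(z)$ meets $\cS_j$. Put $M=m^*_{L^3\ell}(z)+\eps\omega(x)$. Then on $Q_\ell(z)$,
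$$
|f_j|+\ell|\nabla f_j|\le CM,\qquad w_j+\ell v_j\le CL^2\ell^2M,\qquad|P_1|\le CL^9\ell M.
$$
\end{lemma}

\begin{proof}
Pick $z'=(t',x')\in Q_\ell(z)\cap\cS_j$. Let $\hat t=t+L^2\ell^2<T$, and let $E$ be the cube of radius $L^2\ell$ centred at $x$. By Lemma \ref{basic}(ii),
$$
M\ge f_j(x'-L^2\ell\nu_j)\ge f_j(x')+cL^2\ell|\nabla f_j(x')|,\qquad f_j(x')\ge0.
$$
Also $|\nabla f_j|\le C|\nabla f_j(x')|$ on $E$. Hence $m+|f_j|+\ell|\nabla f_j|\le CM$ on $[t,\hat t]\times E$.

Let $z''=(t'',x'')\in Q_{2\ell}(z)$, and apply \eqref{duh} between $t''$ and $\hat t$. The integrals over the complement of $E$ are at most $Ce^{-cL^2}\omega(x)\le C\ell^2M$. Thus
\begin{equation}\label{loc}
w_j(z'')=\int_EG_{\hat t-t''}(\xi-x'')\,w_j(\hat t,\xi)\,\dd\xi+O(L^2\ell^2M).
\end{equation}
For $z''=z'$ the left side vanishes, so the integral is $O(L^2\ell^2M)$.

The kernels for $z''$ and $z'$ are comparable on $E$. Indeed, their time parameters are of order $L^2\ell^2$ and differ by $O(\ell^2)$, while their space arguments are $O(L^2\ell)$ and differ by $O(\ell)$. So the Gaussian exponents differ by at most
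$$
C\,\frac{L^2\ell\cdot\ell}{L^2\ell^2}+C\,\frac{(L^2\ell)^2\,\ell^2}{(L^2\ell^2)^2}\le C.
$$
As $w_j\ge0$, \eqref{loc} gives $w_j\le CL^2\ell^2M$ on $Q_{2\ell}(z)$. The bound on $v_j$ follows from \eqref{int} with $k=1$, since $\bar\sL w_j=f_j-m$. The bound on $P_1$ follows from \eqref{P1b}, since the time to maturity is at least $\eps$ on $Q_\ell(z)$.
\end{proof}

\section{Price expansion with error of order $\eps$}

In this section we fix
$$
\lambda=L^{10}\delta,\qquad\theta'=16L^6\lambda^2,\qquad T'=T-\theta',\qquad U=P_0+\delta P_1.
$$

\subsection{Mollification and correctors}
Let $\eta_0(s)=e^{-1/(1-s^2)}1_{\{|s|<1\}}$. Let $\eta(s,\xi)$ be the probability density proportional to $\eta_0(2s-1)\prod_i\eta_0(\xi_i)$, and put
$$
F^\lambda(z)=\int F(t+\lambda^2s,x+\lambda\xi)\,\eta(s,\xi)\,\dd s\,\dd\xi.
$$
The kernel is supported in $Q_1(0)$ and is even in $\xi$, so
\begin{equation}\label{mol1}
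[F^\lambda]_k(z)\le C_k\lambda^{-k}\sup_{Q_\lambda(z)}|F|,\qquad|F^\lambda-F|(z)\le C\lambda^2\sup_{Q_\lambda(z)}[F]_2.
\end{equation}
For $k\le3$ we have $|\eta_0^{(k)}|\le C(1-s^2)^{-2k}\eta_0\le CL^{2k}\eta_0+C\eps^3$. To see this, distinguish whether $(1-s^2)^{-1}\le4L$ or not. Consequently, if $|F|\le C\omega$, then
\begin{equation}\label{mol2}
|\nabla^kF^\lambda|\le C(L^2/\lambda)^k|F|^\lambda+C\eps\omega,\qquad k\le3,
\end{equation}
where $|F|^\lambda$ is the mollification of $|F|$.

For $t\le T'$ let $\ell=\ell(z)=\max\{\rho(z),4\lambda\}$. With a large fixed constant $C_1$, set
$$
B(z)=\begin{cases}L^9\big(m^*_{L^3\ell}(z)+\eps\omega(x)\big)&\text{if }L^3\ell\le\sqrt\theta\quad\text{(Case I)},\\
L^6H_{C_1\theta}(x)&\text{otherwise}\quad\text{(Case II)}.\end{cases}
$$
By the choice of $T'$, every point with $\rho\le4\lambda$ falls under Case I. In Case I the cylinder $Q_\ell(z)$ meets some $\cS_j$, and Lemma \ref{growth} applies. We also introduce the distribution
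$$
\Theta=\bar\sL P_1+\sA P_0\qquad\text{on }\{t<T\}.
$$
It vanishes in $\cC$ and in the interior of each $\cS_j$.

\begin{lemma}\label{der}
For $t\le T'$ and $0\le k\le3$,
\begin{gather}
\ell^k[\Gamma P_0^\lambda]_k+\ell^{k+1}[\Gamma P_1^\lambda]_k\le CB,\label{der1}\\
|P_0^\lambda-P_0|+\lambda|P_1^\lambda-P_1|\le C\lambda^2(B+\omega),\label{der2}\\
|\Theta^\lambda|\le C\lambda\ell^{-2}B.\label{der3}
\end{gather}
\end{lemma}

\begin{proof}
Fix $z$ and write $B=B(z)$. Suppose first that $\rho>4\lambda$, so that $\ell=\rho$ and $\Theta^\lambda(z)=0$. In Case I, we apply \eqref{int} to $w_j$ and use Lemma \ref{growth}. This gives $[w_j]_{k+2}\le C_k\ell^{-k}B$ on $Q_{\ell/2}$ for all $k$. In Case II, $\bar\sL\pi=0$ and $\pi\le CL^6\ell^2\omega$ inside $Q_\ell$. So \eqref{int}, \eqref{eur} and \eqref{H} give $[P_0]_{k+2}\le C_k\ell^{-k}B$ on $Q_{\ell/2}$. In both cases we obtain, on $Q_{\ell/2}$,
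$$
[\Gamma P_0]_k\le C_k\ell^{-k}B,\qquad[P_0]_2\le C(B+\omega),\qquad|P_1|\le C\ell B.
$$
The last bound comes from Lemma \ref{growth} in Case I and from \eqref{P1a} in Case II. Applying \eqref{int} to $P_1$ now gives $[P_1]_k\le C_k\ell^{1-k}B$ on $Q_{\ell/4}\supset Q_\lambda$. These bounds and \eqref{mol1} imply \eqref{der1} and \eqref{der2}.

Suppose next that $\rho\le4\lambda$, so that $\ell=4\lambda$. By Lemma \ref{growth}, $w_j\le C\lambda^2B$ and $|P_1|\le C\lambda B$ on $Q_\lambda(z)$ for some $j$. Then \eqref{der1} and \eqref{der2} follow from \eqref{mol1}.

To prove \eqref{der3}, consider the cells $Q_{2\delta}(z')$ with $z'\in\eps\mathbb Z\times\delta\mathbb Z^d$ that meet $Q_\lambda(z)$. Take a partition of unity $(\chi_{z'})$ subordinate to their interiors, with $[\chi_{z'}]_k\le C_k\delta^{-k}$, and use it to split the pairing of $\Theta$ with the mollifier. A cell contained in $\cC$ or in some $\cS_j$ contributes nothing. Every other cell \emph{crosses} some $\cS_j$, that is, it meets $\cS_j$ without being contained in it. On such a cell we write $\Theta=\bar\sL P_1+\sA w_j$ and integrate by parts. By Lemma \ref{growth} at scale $2\delta$, the cell contributes at most
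$$
C(\delta/\lambda)^{d+2}\sup_{Q_{2\delta}(z')}\big(\delta^{-2}|P_1|+\delta^{-3}w_j\big)\le C(\delta/\lambda)^{d+2}\delta^{-1}B.
$$

It remains to count these cells. By \eqref{cone}, if one of our cells meets $\cS_j$, then any of our cells obtained from it by a translation $k(\eps,-\delta\nu_j)$ with $k\ge4$ lies in $\cS_j$. So each lattice line in this direction carries at most four cells that cross $\cS_j$. The points $z'$ form a lattice box with $O((\lambda/\delta)^2)$ points in the time direction and $O(\lambda/\delta)$ points in each space direction. Each line through the box contains one of its $O((\lambda/\delta)^{d+1})$ boundary points. Hence there are $O((\lambda/\delta)^{d+1})$ crossing cells, and $|\Theta^\lambda(z)|\le CB/\lambda$.
\end{proof}

Our test function is
$$
u^\eps=u+\delta^2u_2+\delta^3u_3,\qquad u=U^\lambda,\qquad u_2=\phi:\Gamma u,\qquad u_3=\sum_{i,k,l}\psi_{ikl}\,\partial_l\Gamma_{ik}u.
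$$

\begin{lemma}\label{test}
For $t\le T'$, $|y|\le2L$ and every $j$,
\begin{gather}
|\sL^\eps u^\eps+m^\lambda|\le C\delta\lambda\ell^{-2}B,\label{t1}\\
|u^\eps-U|\le C\lambda^2(B+\omega)\le CL^{29}\eps H_{C_1\theta},\label{t2}\\
u^\eps\ge g_j+\tfrac12w_j^\lambda-C\lambda^2\omega.\label{t3}
\end{gather}
\end{lemma}

\begin{proof}
The Poisson equations give $\sL_2u+\sL_0u_2=\bar\sL u$ and $\sL_1u_2+\sL_0u_3=\sA u$. Since $\bar\sL$ and $\sA$ commute with mollification,
$$
\sL^\eps u^\eps=-m^\lambda+\delta\Theta^\lambda+\delta^2\sA P_1^\lambda+\delta^2(\sL_2u_2+\sL_1u_3)+\delta^3\sL_2u_3.
$$
By \eqref{poisson}, $|\phi|\le CL$, $|\psi|\le CL^2$ and $|\nabla_y\psi|\le CL^3$ for $|y|\le2L$. By \eqref{der1}, $[\Gamma u]_k\le C\ell^{-k}B$ for $k\le3$. So the last three terms are at most $CL^3\delta^2\ell^{-2}B$. As $L^3\delta\le\lambda$, this and \eqref{der3} give \eqref{t1}. The same bounds and \eqref{der2} give \eqref{t2}.

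For \eqref{t3}, note that $v_j^\lambda=\nu_j\cdot\nabla w_j^\lambda$ and $w_j\ge0$. By \eqref{P1b} and \eqref{mol2},
$$
\delta|P_1|^\lambda\le CL^9(\delta/\lambda)\,w_j^\lambda+C\eps\omega=CL^{-1}w_j^\lambda+C\eps\omega.
$$
Since $\Gamma u=\Gamma(w_j+\delta P_1)^\lambda$, another use of \eqref{mol2} shows that $\delta^2|u_2|+\delta^3|u_3|$ obeys the same bound. Finally $|g_j^\lambda-g_j|\le C\lambda^2\omega$, and \eqref{t3} follows.
\end{proof}

\subsection{Estimates for the slow-fast system}
Let $\varsigma_R$ be the first time at which $|Y^\eps|=2R$.

\begin{lemma}\label{proc}
{\rm (i)} For bounded $s,h>0$ we have $\E H_s(X^\eps_{t+h})\le Ch^{-1/2}\omega(x)$.

\noindent{\rm (ii)} Let $\tilde m$ be $m$ or $m^\lambda$. For every number $\ell\in[\lambda,2\sqrt T]$ and every stopping time $\tau\in[t,T']$,
$$
\E\int_t^\tau m^*_\ell(s,X^\eps_s)\dd s\le C\,\E\int_t^\tau\tilde m(s,X^\eps_s)\dd s+C\ell^2\omega(x).
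$$
{\rm (iii)} If $L/8\le R\le L$ and $|y|\le R$, then for every integrable stopping time $\tau\ge t$,
$$
\PP(\varsigma_R\le\tau)\le e^{-cL^2}\,\E(\tau\wedge\varsigma_R-t).
$$
\end{lemma}

\begin{proof}
Given the past $\mathcal F_s$ and the whole path of $W^1$, the increment $X^\eps_{s+h}-X^\eps_s$ is Gaussian with covariance between $chI$ and $ChI$. Its mean has second moment at most $Ch$ given $\mathcal F_s$.

(i) It follows that $X^\eps_{t+h}$ has the law of $X'+X''$, where $X''\sim N(0,chI)$ is independent of $X'$. Hence $\E H_s(X^\eps_{t+h})\le C\E H_{s+ch}(X')$. Now use \eqref{H} and $\E\omega(X')\le\E\omega(X^\eps_{t+h})$.

(ii) It also follows that, for every $j$,
$$
\PP\big(X^\eps_{s+\ell^2}-X^\eps_s\in-2\ell\nu_j-O_j\,\big|\,\mathcal F_s\big)\ge c.
$$
Let $s\le T'-\ell^2$, and let $(s',x')\in\cS_j$ be a point admitted in the definition of $m^*_\ell(s,X^\eps_s)$. On the event above, \eqref{cone} shows that $m\ge m(s',x')$ on $Q_\lambda(s+\ell^2,X^\eps_{s+\ell^2})$. Therefore
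$$
m^*_\ell(s,X^\eps_s)\le C\,\E\big[\tilde m(s+\ell^2,X^\eps_{s+\ell^2})\,\big|\,\mathcal F_s\big].
$$
Multiply by $1_{\{s<\tau\}}$, integrate over $s\le T'-\ell^2$ and take expectations. On the left we have omitted an interval of length at most $\ell^2$. On the right the integral extends at most $\ell^2$ beyond $\tau$. Both pieces are $O(\ell^2\omega(x))$, because $m^*_\ell+\tilde m\le C\omega$.

(iii) Let $\chi:\R\to[0,1]$ be smooth, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Put $\Psi(y)=\chi(|y|-R)e^{c_1|y|^2}$ with $c_1>0$ small. By {\bf (H$b$)}, the generator of $Y^\eps$ applied to $\Psi$ is nonpositive for $|y|\ge R+1$. Elsewhere it is at most $C\eps^{-1}R^2e^{c_1(R+1)^2}$. Since $\Psi$ vanishes at the starting point and equals $e^{4c_1R^2}$ at time $\varsigma_R$, It\^o's formula gives the claim.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
Put $\mathcal E=L^{29}\eps\,\theta^{-1/2}\omega(x)$. Each of $P^\eps,\tilde P^\eps,P_0$ differs from $g(x)$ by at most $C\sqrt\theta\,\omega(x)$, and $|P_1|\le C\omega$. If $\theta<2\theta'$, then $\sqrt\theta+\delta\le C\theta'/\sqrt\theta$ and the theorem follows. So we assume $\theta\ge2\theta'$.

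Write $Z_s=(s,X^\eps_s,Y^\eps_s)$. For a stopping time $\tau\in[t,T]$, let
$$
\hat\tau=\tau\wedge T'\wedge\varsigma_L,\qquad\Lambda=\E\int_t^{\hat\tau}e^{-r(s-t)}m^\lambda(Z_s)\,\dd s\ge0.
$$

\noindent{\bf Step 1} (Control of the residual).
Let $\ell_k=2^k\lambda$, where $k\ge0$ runs over the $O(L)$ integers with $L^3\ell_k\le2\sqrt T$. By the definition of $B$, at time $s$ the right side of \eqref{t1} is at most
$$
CL^9\delta\lambda\sum_k\ell_k^{-2}\big(m^*_{L^3\ell_k}+\eps\omega\big)+CL^{12}\delta\lambda\,(T-s)^{-1}H_{C_1(T-s)}.
$$
We integrate along $Z$ up to $\hat\tau$ and take expectations. By Lemma \ref{proc}(ii), the first part gives at most
$$
CL^9\delta\lambda\sum_k\ell_k^{-2}\big(\Lambda+L^6\ell_k^2\omega(x)\big)\le CL^{-1}\Lambda+CL^{26}\eps\,\omega(x).
$$
Moreover, $\E H_{C_1(T-s)}(X^\eps_s)\le C\theta^{-1/2}\omega(x)$. This follows from \eqref{H} if $s-t\le\theta/2$, and from Lemma \ref{proc}(i) otherwise. So the second part gives at most $CL^{23}\eps\theta^{-1/2}\omega(x)$. It\^o's formula and \eqref{t2} now yield
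\begin{equation}\label{ito}
\E\big[e^{-r(\hat\tau-t)}u^\eps(Z_{\hat\tau})\big]=U(z)-\big(1+O(L^{-1})\big)\Lambda+O(\mathcal E),
\end{equation}
uniformly in $\tau$.

\smallskip\noindent{\bf Step 2} (Control of the terminal layer).
We have $|\sL_2(\gamma_{s'}*g)|\le CH_{s'}$. Apply It\^o's formula to $\gamma_{s'}*g$, use Lemma \ref{proc}(i) on $[T',T]$, and let $s'\to0$. This gives
$$
\Big|\E\big[e^{-r(\tau-t)}g(X^\eps_\tau)-e^{-r(\tau\wedge T'-t)}g(X^\eps_{\tau\wedge T'})\big]\Big|\le C\theta'\theta^{-1/2}\omega(x)\le C\mathcal E.
$$
At time $T'$ and for $|y|\le2L$, the bounds \eqref{t2}, \eqref{P1a} and \eqref{eur} give
$$
|u^\eps-g|\le CL^{29}\eps H_{C\theta'}+C\int_0^{\theta'}H_{Cs}\,\dd s.
$$
By Lemma \ref{proc}(i), the right side evaluated at $X^\eps_{T'}$ has expectation $O(\mathcal E)$. Finally, $|u^\eps|+g\le C\omega$ for $t\le T'$ and $|y|\le2L$. So by Lemma \ref{proc}(iii), the event $\{\varsigma_L\le T\}$ contributes $O(e^{-cL^2}\omega(x))$. Combining these facts with \eqref{ito}, we obtain
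\begin{equation}\label{key}
\begin{aligned}
\E\big[e^{-r(\tau-t)}g(X^\eps_\tau)\big]={}&U(z)-\big(1+O(L^{-1})\big)\Lambda\\
&-\E\big[e^{-r(\tau-t)}(u^\eps-g)(Z_\tau);\ \tau<T',\ \varsigma_L>T\big]+O(\mathcal E).
\end{aligned}
\end{equation}

\noindent{\bf Step 3} (Upper and lower bounds).
In \eqref{price} we may assume that $g(X^\eps_\tau)>0$ on $\{\tau<T\}$, since otherwise waiting until $T$ is at least as good. Then $g=g_j$ at the stopping point for some $j$, and \eqref{t3} gives $u^\eps-g\ge-C\lambda^2\omega$ there. As $\Lambda\ge0$, \eqref{key} shows that $P^\eps\le U+C\mathcal E$.

Now let $\tau$ be the Black--Scholes rule. Then $m(Z_s)=0$ for $s<\tau$. Since $m^\lambda\le m^*_\lambda$, Lemma \ref{proc}(ii) with $\tilde m=m$ gives $\Lambda\le C\lambda^2\omega(x)$. On $\cS$ we have $U=g$ and $B\le CL^9\omega$, so $|u^\eps-g|\le CL^{29}\eps\omega$ there by \eqref{t2}. Thus \eqref{key} gives $\tilde P^\eps\ge U-C\mathcal E$. Since $\tilde P^\eps\le P^\eps$, the theorem follows.\qed

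\subsection{Proof of Theorem \ref{main2}}
Suppose that the supremum is $o(\eps)$ along a sequence $\eps\to0$, and put $F=P^\eps(\cdot,y_0)$. Fix $h>0$ so small that $Q_{2h}(z_0)\subset\cC$, that $Q_{2h}(z_0)\times\{|y-y_0|\le h\}\subset\mathcal O$, and that $(a-\bar a):\Gamma P_0$ does not vanish on this product. By Theorem \ref{main1}, $P^\eps>g$ there for small $\eps$.

Start \eqref{sde} from $(z,y_0)$ with $z\in Q_h(z_0)$. Let $\tau$ be the minimum of $\eps$ and the time it takes $|X^\eps-x|$ or $|Y^\eps-y_0|$ to reach $h$. Let $\Delta$ be the increment of $X^\eps$ over that time. The law of $(\tau,\Delta)$ does not depend on $z$, and $\E\tau\ge c\eps$. The martingale property gives
$$
F(z)=\E\big[e^{-r\tau}F(t+\tau,x+\Delta)\big]+o(\eps),
$$
uniformly in $z\in Q_h(z_0)$. Hence the same identity holds at $z_0$ for the mollification $F^h$ at the fixed scale $h$. By It\^o's formula, the expected discounted integral of $\sL_2F^h$ along the stopped path is $o(\eps)$.

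On the other hand, $F^h\to P_0^h$ with all derivatives on $Q_h(z_0)$. The function
$$
\sL_2P_0^h=\tfrac12(a(y)-\bar a):(\Gamma P_0)^h
$$
has constant sign and is bounded away from zero along the path. This contradicts $\E\tau\ge c\eps$.\qed

\section{Exercise region at order $\sqrt\eps$}

Let $\tau^*$ be the first time at which $P^\eps(Z_s)=g(X^\eps_s)$, and put $w_j^\eps=P^\eps-g_j\ge0$. Since $\sL^\eps g_j=-f_j$, every stopping time $\tau\in[t,T]$ satisfies
\begin{equation}\label{dpp}
w^\eps_j(z,y)\ge\E\Big[e^{-r(\tau-t)}w^\eps_j(Z_\tau)-\int_t^\tau e^{-r(s-t)}f_j(X^\eps_s)\,\dd s\Big],
\end{equation}
with equality if $\tau\le\tau^*$.

\subsection{Proof of Theorem \ref{main3}}
Suppose that the first implication fails at points $(z,y)$ along a sequence $\eps\to0$. We may assume that $z$ converges. By Theorem \ref{main1} the limit lies in some $\cS_j$. By Lemma \ref{basic}, $g=g_j$ and $f_j\ge c$ near the limit.

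The open cube of radius $h/2$ centred at $x-h\nu_j/2$ lies in $\cC_t\cap(x-O_j)$. On this cube,
$$
0\le w_j(t,\cdot)\le w_j(z),\qquad(\bar\sL-\partial_t)w_j=f_j-\partial_tP_0\ge c.
$$
Integrating against a smooth bump function at scale $h$ gives $w_j(z)\ge ch^2=c\eps L^{30}$. By Theorem \ref{main1}, \eqref{t2}, \eqref{t3} and \eqref{der2},
$$
P^\eps(z,y)-g_j(x)\ge\tfrac12w_j(z)-C\eps L^{29}>0,
$$
which is a contradiction.

For the second implication, \eqref{cone} and connectedness show that $Q_h(z)\subset\cS_j$ for some $j$. On this cylinder $g=g_j$, and $f_j\ge c$ by Lemma \ref{basic}(iii) and compactness. By Theorem \ref{main1}, $w^\eps_j\le C\eps L^{29}$ on $Q_h(z)\times\{|y'|\le L\}$.

Let $\tau'$ be the first time at which $s=t+h^2$ or $|X^\eps_s-x|=h$, and take $\tau=\tau^*\wedge\tau'\wedge\varsigma_{L/2}$. It\^o's formula for $s-t+\sum_i(X^{\eps,i}_s-x_i)^2$ gives $\PP(\tau=\tau')\le Ch^{-2}\E(\tau-t)$. By \eqref{dpp} and Lemma \ref{proc}(iii),
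$$
w^\eps_j(z,y)\le\Big(C\eps L^{29}\big(h^{-2}+e^{-cL^2}\big)-c\Big)\E(\tau-t)\le0.
$$
Hence $P^\eps(z,y)=g(x)$.\qed

\subsection{The boundary layer problem}
From now on we assume \eqref{put}. The rescaled process
$$
(\Xi_s,\hat Y_s)=\big(\delta^{-1}(X^\eps_{t+\eps s}-x),\,Y^\eps_{t+\eps s}\big)
$$
solves \eqref{cell} with the additional drifts $\delta(r-a/2)$ and $\delta b_1$. Let $\Q^\delta$ be its law, which does not depend on $(t,x)$. Let $\Q^0$ be the law of \eqref{cell}. We write $\E^\delta$ and $\E^0$ for the expectations.

The diffusion matrix is invertible with bounded inverse. So stopping times may be viewed as functionals of the path $(\Xi,\hat Y)$. By Girsanov's theorem, the density process of $\Q^\delta$ with respect to $\Q^0$ is $\exp(\delta\cN_s-\delta^2\langle\cN\rangle_s/2)$, where $\cN$ is a $\Q^0$-martingale with $\dd\langle\cN\rangle_s\le C\dd s$.

Let
$$
\delta^{-1/3}\le D\le2\delta^{-1/3},\qquad R\in\{L/8,L/4\},\qquad|y|\le R.
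$$
Let $\varsigma$ be the first time at which $s=D^2L^2$, $|\cN_s|=DL^2$ or $|\hat Y_s|=2R$. Define
$$
J^\delta=\sup_{0<\tau\le\tau_D\wedge\varsigma}\frac{\Q^\delta(\Xi_\tau=D)}{\bar a\,\E^\delta\tau}.
$$

\begin{lemma}\label{index}
Under either measure $\Q=\Q^0,\Q^\delta$ we have $\E^\Q\tau_D\le CD^2$, and
\begin{equation}\label{rare}
\Q(\varsigma\le\tau)\le e^{-cL^2}\,\E^\Q(\tau\wedge\varsigma)\qquad\text{for every stopping time }\tau\le\tau_D.
\end{equation}
Moreover, $1/J^\delta=1/J(D,y)+O(L^2)$.
\end{lemma}

\begin{proof}
In any time interval of length $D^2$, the process $\Xi$ leaves $(-D,D)$ with conditional probability at least $c$. So $\tau_D/D^2$ has exponential tails.

In \eqref{rare}, the case $|\hat Y_\varsigma|=2R$ is covered by Lemma \ref{proc}(iii), taking $b_1=0$ for $\Q^0$. In the other two cases we have $\tau_1\le\tau\wedge\varsigma$, where $\tau_1=1\wedge\inf\{s:|\cN_s|=1\}$. It\^o's formula for $s+\cN_s^2$ gives
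$$
\Q(\tau_1\le\tau\wedge\varsigma)\le C\,\E^\Q(\tau\wedge\varsigma).
$$
Given the past at $\tau_1$, each of the events $\{\tau_D\ge D^2L^2\}$ and $\{\sup_{s\le D^2L^2}|\cN_s|\ge DL^2\}$ has probability at most $Ce^{-cL^2}$. For the second event we use the exponential martingale inequality; under $\Q^\delta$ the accumulated drift of $\cN$ is only $O(\delta D^2L^2)$. This proves \eqref{rare}.

Let $J^0$ be defined like $J^\delta$, with $\Q^0$ in place of $\Q^\delta$. By \eqref{rare}, $J^0\le J\le J^0+Ce^{-cL^2}$. The choice $\tau=\tau_D$ and the bound $\E^0\Xi_\tau^2\le C\E^0\tau$ show that $cD^{-2}\le J\le CD^{-2}$. Up to time $\varsigma$, the density process is $1+O(\delta DL^2)=1+O(L^2D^{-2})$. Hence $J^\delta=(1+O(L^2D^{-2}))J$, which gives the last claim.
\end{proof}

\subsection{Proof of Theorem \ref{main4}}
Here $g_1=K-e^x$ and $f_1=rK$. Put $\kappa=rK/\bar a$. For $t\le T_1$ and $|\xi|\le L^{16}$, let
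$$
x=x_*^0(t)+\delta\big(x_*^1(t)+\xi\big),\qquad\cW(t,\xi,y)=(\kappa\eps)^{-1}w_1^\eps(t,x,y).
$$
We also put $\cW_s=(\kappa\eps)^{-1}e^{-r\eps s}w_1^\eps(t+\eps s,x+\delta\Xi_s,\hat Y_s)$, and we measure $\tau^*$ in the rescaled time. Then \eqref{dpp} reads
\begin{equation}\label{dpp2}
\cW(t,\xi,y)\ge\E^\delta\Big[\cW_\tau-\bar a\int_0^\tau e^{-r\eps s}\dd s\Big]\qquad\text{for }\tau\le\tau_D\wedge\varsigma,
\end{equation}
with equality for $\tau=\hat\tau:=\tau^*\wedge\tau_D\wedge\varsigma$.

\smallskip\noindent{\bf Step 1} (Values at the ends of the layer).
On the curve $x_*^0$ we have $w_1=\partial_xw_1=\partial_tw_1=P_1=0$, and so $\partial_x^2w_1=2\kappa$ from the right. At a small distance $\Delta$ to the right of the curve, Taylor's formula gives
$$
w_1+\delta P_1=\kappa\big(\Delta-\delta x_*^1\big)^2+O\big(\eps+\Delta^3+\delta\Delta^2\big).
$$
Let $s\le\tau_D\wedge\varsigma$. Between the times $t$ and $t+\eps s$, the functions $x_*^0$, $x_*^1$ and the discount factor change by $O(\eps D^2L^2)$. Since $\delta D^3\le8$, Theorem \ref{main1} yields
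\begin{equation}\label{ends}
\cW_s=(D+\xi)^2+O(L^{29})\qquad\text{if }\Xi_s=D.
\end{equation}
We have $\cW_s=0$ if $s=\tau^*$. By Theorem \ref{main3}, the same holds if $\Xi_s=-D$. In all cases $0\le\cW_s\le C/\eps$.

\smallskip\noindent{\bf Step 2} (Location of the boundary).
Take $R=L/4$. If $\cW(t,\xi,y)=0$, then \eqref{dpp2} and \eqref{ends} give
$$
\big((D+\xi)^2-CL^{29}\big)\,\Q^\delta(\Xi_\tau=D)\le\bar a\,\E^\delta\tau
$$
for all $\tau\le\tau_D\wedge\varsigma$. Hence $(D+\xi)^2\le1/J^\delta+CL^{29}$.

If $\cW(t,\xi,y)>0$, then $\hat\tau>0$. The equality in \eqref{dpp2}, together with \eqref{rare}, gives
$$
\big((D+\xi)^2+CL^{29}\big)\,\Q^\delta(\Xi_{\hat\tau}=D)\ge\bar a\big(1-C\eps D^2L^2-C\eps^{-1}e^{-cL^2}\big)\E^\delta\hat\tau.
$$
Since $\eps D^4L^2\to0$, it follows that $(D+\xi)^2\ge1/J^\delta-CL^{29}$.

Let $\xi^\eps=\delta^{-1}(x_*^\eps(t,y)-x_*^0(t))-x_*^1(t)$. By Theorem \ref{main3}, $|\xi^\eps|<L^{16}$. Letting $\xi$ tend to $\xi^\eps$ from both sides and using Lemma \ref{index}, we find $(D+\xi^\eps)^2=1/J(D,y)+O(L^{29})$. With $\zeta_D(y)=J(D,y)^{-1/2}-D$, this means
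\begin{equation}\label{xi}
|\xi^\eps-\zeta_D(y)|\le CL^{29}/D\qquad\text{for all }D\in[\delta^{-1/3},2\delta^{-1/3}].
\end{equation}

The function $\zeta_D$ does not depend on $\eps$. Given a large $D$, we may therefore choose $\eps=D^{-6}$ in \eqref{xi}. This gives
$$
|\zeta_{D'}(y)-\zeta_D(y)|\le CD^{-1}(\log D)^{29}\qquad\text{for }D\le D'\le2D,\quad|y|\le\tfrac32\log D.
$$
Summing over dyadic scales shows that $\zeta(y)$ exists and that $\zeta-\zeta_D$ obeys the same bound. Now \eqref{xi} with $D=\eps^{-1/6}$ proves \eqref{bdry}.

\smallskip\noindent{\bf Step 3} (The profile is not constant).
Assume that $\zeta\equiv\zeta_0$. Take $R=L/8$ and $D=\delta^{-1/3}$. All terms $o(1)$ below are uniform for $(t,\xi,\xi',y)$ in compact sets with $t<T$.

By \eqref{bdry}, up to time $\varsigma$ the exercise boundary is at the level $\Xi=\zeta_0-\xi+o(1)$. So, unless $\hat\tau=\varsigma$, we have either $\Xi_{\hat\tau}=D$ or $\Xi_{\hat\tau}=-(\xi-\zeta_0)^++o(1)$. By Lemma \ref{index}, $\Q^\delta(\hat\tau=\varsigma)\le CD^2e^{-cL^2}$ and $\E^\delta\Xi_{\hat\tau}=O(\delta D^2)=o(1)$. Hence
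$$
D\,\Q^\delta(\Xi_{\hat\tau}=D)=(\xi-\zeta_0)^++o(1).
$$
Use the same path functional $\hat\tau$ in \eqref{dpp2} for the starting point $\xi'$, and subtract the equality for $\xi$. The running costs cancel, and \eqref{ends} gives
$$
\cW(t,\xi',y)-\cW(t,\xi,y)\ge2(\xi-\zeta_0)^+(\xi'-\xi)-o(1).
$$
This holds for either order of $\xi$ and $\xi'$, and $\cW(t,\zeta_0-1,y)=0$ for small $\eps$. We sum over a partition, let $\eps\to0$, and then let the mesh tend to zero. We obtain
$$
\cW(t,\xi,y)\to\big((\xi-\zeta_0)^+\big)^2\qquad\text{locally uniformly}.
$$

Suppose now that $a$ is not constant. As $\mu$ has full support, $a-\bar a\ge c$ on some ball. Start from its centre, with $\xi=\zeta_0+2$. Let $\tau$ be the first time at which $s=1$, $|\Xi_s|=1$ or $\hat Y_s$ leaves the ball. Then $\E^\delta\tau\ge c$, and the rescaled form of \eqref{dpp} gives
$$
4\ge\E^\delta(2+\Xi_\tau)^2-\bar a\,\E^\delta\tau-o(1)=4+\E^\delta\int_0^\tau\big(a(\hat Y_s)-\bar a\big)\dd s-o(1).
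$$
This is impossible, so $\zeta$ is not constant.\qed

\end{document}
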